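\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Generalized arcsine laws and block counts]{Generalized Arcsine Laws and Block Counts:\\ How Much of a Partition Structure\\ They Determine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of recovering the law of a random discrete distribution $P$ from the laws of the averages $\sum_jP_jX_j$ of i.i.d.\ variables is studied. It is shown that Bernoulli variables do not suffice. Equivalently, the distributions of the numbers of blocks do not determine a partition structure. For every $m$ the loss of information is computed exactly. Averages of variables with at most $m$ values determine the law of the partition of a sample of size $n$ if and only if $n<m(m+1)$. At every Poisson--Dirichlet law, the number of parameters left free is the number of partitions of $n$ containing $m$ parts that are at least $2$ and differ pairwise by at least $2$. In contrast, one suitably chosen unbounded variable, with any prescribed number of finite moments, determines every partition structure.
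\end{abstract}

\maketitle

\section{Introduction}

Let $\nabla$ be the set of sequences $p=(p_j)_{j\ge1}$ with $p_1\ge p_2\ge\dots\ge0$ and $p_0:=1-\sum_{j\ge1}p_j\ge0$, and let $P$ be a random element of $\nabla$. Given $P$, let the individuals $i=1,2,\dots$ receive independent labels $J_i$, where $J_i=j$ with probability $P_j$, $j\ge0$. Individuals with a common positive label form a block, and those with label $0$ are singletons. We write $\Lambda_n$ for the partition of the integer $n$ given by the block sizes among the first $n$ individuals, and $K_n$ for the number of these blocks, with $K_0=0$. The sequence of laws of $\Lambda_n$ is the \emph{partition structure} of $P$. By Kingman's theorem \cite{Ki78}, it determines the law of $P$.

For an integrable random variable $X$, the \emph{$P$-mean} of $X$ is
\[
M_P(X)=P_0\,\E X+\sum_{j\ge1}P_jX_j ,
\]
where the $X_j$ are independent copies of $X$, independent of $P$. For a partition $\lambda\vdash n$ put $y_\lambda=\prod_i y_{\lambda_i}$, and let $V_n$ be the real linear span of these monomials. The value of $F\in V_n$ at $y_k=\E X^k$ is denoted by $F[X]$. For bounded $X$,
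\begin{equation}\label{mom}
\E M_P(X)^n=F_n^P[X],\qquad F_n^P=\sum_{\lambda\vdash n}\Pr(\Lambda_n=\lambda)\,y_\lambda .
\end{equation}
Indeed, mark individual $i$ by $X_{J_i}$, or by a fresh copy of $X$ when $J_i=0$. Both sides are then the expected product of the first $n$ marks. The formula goes back to Diaconis and Kemperman \cite{DK96} and Kerov \cite{Ke98}.

Suppose that $P$ consists of the ranked lengths of the excursion intervals in $[0,1]$ of a Bessel process of dimension $2-2\alpha$. Then $P$ has the Poisson--Dirichlet law $PD(\alpha,0)$, see \cite{PY97}. The $P$-means of Bernoulli variables follow the generalized arcsine laws of Lamperti \cite{La58}, which include L\'evy's arcsine law. Variables with $m$ values correspond to the occupation times of $m$ rays studied by Barlow, Pitman and Yor \cite{BPY89}.

Pitman \cite{Pi18} showed that the laws of $M_P(X)$, for all $X$ together, encode the partition structure. He also pointed out that
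\[
\E M_P(X)^n=\E u^{K_n}
\]
when $X$ is Bernoulli with mean $u$. Nacu \cite{Na06} proved that the law of the whole sequence $(K_n)$ determines the partition structure. These results leave the question whether the Bernoulli means alone, that is, the one-dimensional distributions of $(K_n)$, determine it. We know of no answer in the literature. Here we answer the question negatively and find exactly how much information is lost.

Section 2 treats variables with at most $m$ values. Their $P$-means are shown to carry the same information as the $(m-1)$-dimensional distributions of $(K_n)$. The main result, Theorem \ref{main}, gives the dimension of the set of laws of $\Lambda_n$ that are compatible with this information. Sharp thresholds are obtained for the sample size and for the number of atoms of $P$.

Section 3 goes in the opposite direction. It constructs a single law of $X$ for which the law of $M_P(X)$ determines that of $P$, so that the whole family in Pitman's theorem can be replaced by one distribution. Section 4 gives examples, the simplest of which comes from a magic square.

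\section{Means of variables with at most $m$ values}

Throughout this section $m\ge2$ is an integer.

\subsection{Definitions and relation to block counts}

\begin{defn}
We write $P\sim_mP'$ if $M_P(X)$ and $M_{P'}(X)$ have the same law for every $X$ taking at most $m$ values. We denote by $V_{n,m}$ the space of all $F\in V_n$ such that $F[X]=0$ for every such $X$.
\end{defn}

A two-valued variable is an affine function of a Bernoulli variable. Hence $P\sim_2P'$ says that all Bernoulli means agree in law.

\begin{prop}\label{equiv}
The following are equivalent.

$(a)$ $P\sim_mP'$.

$(b)$ $F_n^P-F_n^{P'}\in V_{n,m}$ for all $n$.

$(c)$ For all $0\le n_1\le\dots\le n_{m-1}$, the vector $(K_{n_1},\dots,K_{n_{m-1}})$ has the same law for $P$ and for $P'$.
\end{prop}

\begin{proof}
Bounded variables are determined in law by their moments, so $(a)$ and $(b)$ are equivalent by \eqref{mom}.

Let $(u_1,\dots,u_m)$ be a probability vector with positive entries. Let $C_1,C_2,\dots$ be independent colours with this law, independent of $P$, and put
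\[
W_i=P_0u_i+\sum_{j\ge1}P_j1_{\{C_j=i\}},\qquad S_i=W_1+\dots+W_i,\qquad v_i=u_1+\dots+u_i .
\]
The means in $(a)$ are exactly the linear combinations of the $W_i$. By the Cram\'er--Wold theorem, $(a)$ therefore says that $(S_1,\dots,S_{m-1})$ has the same mixed moments for $P$ and $P'$, for every $u$. With $n_0=0$ we have
\begin{equation}\label{joint}
\E\prod_{i=1}^{m-1}S_i^{\,n_i-n_{i-1}}=\E\prod_{i=1}^{m-1}v_i^{\,K_{n_i}-K_{n_{i-1}}}.
\end{equation}
To see this, give each individual the colour of its label, or a fresh colour if the label is $0$. The left side is the probability that, for each $i<m$, the individuals in $(n_{i-1},n_i]$ have colours at most $i$. This happens exactly when, for each $i<m$, every block with least element in $(n_{i-1},n_i]$ has colour at most $i$. Conditioning on the blocks gives the right side.

The vector $(v_1,\dots,v_{m-1})$ ranges over an open set, so \eqref{joint} proves that $(a)$ and $(c)$ are equivalent.
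\end{proof}

\subsection{The dimension of $V_{n,m}$}

\begin{defn}
A partition is \emph{$m$-spread} if it has parts $k_1,\dots,k_m$ with $k_1\ge2$ and $k_{i+1}\ge k_i+2$ for $i<m$. The number of $m$-spread partitions of $n$ is denoted by $d(n,m)$.
\end{defn}

Since $2+4+\dots+2m=m(m+1)$, we have $d(n,m)=0$ if and only if $n<m(m+1)$.

The next proposition is a form of the known description of the initial ideal of Hankel minors, see Conca \cite{Co98} and Sturmfels and Sullivant \cite{SS06}. We give a direct proof.

\begin{prop}\label{dim}
$\dim V_{n,m}=d(n,m)$.
\end{prop}

\begin{proof}
Put $q(\lambda)=\sum_i\lambda_i^2$. Let $\lambda\vdash n$ be $m$-spread, with parts $k_1,\dots,k_m$ as in the definition. Put $k_0=0$ and $a_i=k_i-i$, so that $0=a_0<a_1<\dots<a_m$. With $y_0=1$, let $H_\lambda$ be the product of
\[
\det(y_{a_i+j})_{0\le i,j\le m}
\]
and the variables indexed by the remaining parts of $\lambda$. At the moments of a variable with at most $m$ values, the matrix is a sum of at most $m$ matrices of rank one. Hence $H_\lambda\in V_{n,m}$. The diagonal term of $H_\lambda$ is $y_\lambda$. By the rearrangement inequality, every other term $\pm y_\mu$ has $q(\mu)<q(\lambda)$. The $H_\lambda$ are therefore linearly independent, and $\dim V_{n,m}\ge d(n,m)$.

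For the reverse inequality it is enough to show that no nonzero $F=\sum c_\lambda y_\lambda$, involving only partitions that are not $m$-spread, lies in $V_{n,m}$. Suppose that one does. Extend each partition by zeros to $n$ entries. The polynomial
\begin{equation}\label{wx}
\sum_\lambda c_\lambda\prod_{j=1}^n\Big(\sum_{i=1}^mw_ix_i^{\lambda_j}\Big)
\end{equation}
is homogeneous in $w$ and vanishes whenever $w$ is a probability vector. Hence it is identically zero.

Choose $\lambda$ with $c_\lambda\ne0$ and $q(\lambda)$ maximal, and divide its entries into groups as follows. The first group consists of the entries $0$ and $1$. Each further group consists of the entries $k$ and $k+1$, where $k$ is the least entry not yet used. Since $\lambda$ is not $m$-spread, there are at most $m$ groups. Let the $i$th group have $D_i$ entries with sum $N_i$.

The monomial $\prod_iw_i^{D_i}x_i^{N_i}$ occurs in the product belonging to a partition $\mu$ exactly when the entries of $\mu$ can be divided into groups with these sizes and sums. For a given size and sum, a group of integers has the least sum of squares exactly when its entries differ by at most one. Hence such a $\mu$ satisfies $q(\mu)>q(\lambda)$ or $\mu=\lambda$. The coefficient of this monomial in \eqref{wx} is thus a positive multiple of $c_\lambda$, a contradiction.
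\end{proof}

Taking $m$ large, we see in particular that $F\in V_n$ is determined by its values $F[X]$ at variables with finitely many values.

\subsection{Which laws of $\Lambda_n$ remain possible?}

Proposition \ref{dim} describes what the $n$th moments of the means fail to detect. Their higher moments might still impose further conditions on the law of $\Lambda_n$. We show that they do not lower the dimension when $P$ has the following property.

Let $L_D=\{v\in\R^D:\sum_jv_j=0\}$. Vectors in $L_D$ are extended by zeros to infinite sequences.

\begin{defn}\label{diffuse}
We call $P$ \emph{diffuse} if the following holds for every $D\ge2$. There are $\delta>0$ and a nonzero finite measure $\kappa$ on probability sequences $z$ with $z_1,\dots,z_D>\delta$, such that the law of $P$ dominates the image of
\[
\kappa(\dd z)\,1_{\{|v|<\delta\}}\,\dd v,\qquad v\in L_D,
\]
under the map sending $(z,v)$ to the decreasing rearrangement of $z+v$.
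\end{defn}

\begin{lem}\label{PD}
If $P$ has law $PD(\alpha,\theta)$, with $0\le\alpha<1$ and $\theta>-\alpha$, then $P$ is diffuse.
\end{lem}

\begin{proof}
By the definition in \cite{PY97}, $P$ is the decreasing rearrangement of $Z_j=B_j\prod_{i<j}(1-B_i)$, where the $B_j$ are independent beta$(1-\alpha,\theta+j\alpha)$ variables. The vector $(Z_1,\dots,Z_D)$ has a positive continuous density on $\{z_j>0,\ \sum_{j\le D} z_j<1\}$. It is independent of the sequence
\[
R=\big(Z_{D+j}/(1-Z_1-\dots-Z_D)\big)_{j\ge1}.
\]
Write $(Z_1,\dots,Z_D)=(\tau,\dots,\tau)+v$ with $v\in L_D$, and put $\delta=1/(4D)$. The density of $(\tau,v)$ is at least some $c>0$ for $1/(3D)\le\tau\le2/(3D)$ and $|v|\le\delta$. Take for $\kappa$ the image of $c\,\dd\tau$ on this interval, times the law of $R$, under $(\tau,R)\mapsto(\tau,\dots,\tau,(1-D\tau)R)$.
\end{proof}

Let $T_{k,m}$ be the space of $G\in V_{k,m}$ that are translation invariant, in the sense that $G[X+a]=G[X]$ for all bounded $X$ and real $a$.

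\begin{lem}\label{decomp}
$V_{n,m}=\sum_{k=2}^ny_1^{\,n-k}\,T_{k,m}$.
\end{lem}

\begin{proof}
The right side is contained in the left. Let $F\in V_{n,m}$. Expressing moments by the mean and the central moments, we can write $F=\sum_{k=0}^ny_1^{n-k}G_k$, where $G_k\in V_k$ is translation invariant. If $X$ has at most $m$ values, then
\[
0=F[X+a]=\sum_k(\E X+a)^{n-k}G_k[X]\qquad\text{for all }a .
\]
Hence $G_k\in T_{k,m}$ for every $k$. In particular $G_0=G_1=0$.
\end{proof}

Suppose that $G\in V_k$ involves only partitions with at most $D$ parts. Replace each $y_\lambda$ by the symmetrization of $x_1^{\lambda_1}\cdots x_D^{\lambda_D}$. This gives a symmetric polynomial $g$ on $\R^D$, homogeneous of degree $k$, with
\[
G[X]=\E g(X_1,\dots,X_D).
\]
We call $g$ the \emph{kernel} of $G$.

\begin{lem}\label{kernel}
If $G\in V_{k,m}$, then $g$ vanishes at every point with at most $m$ distinct coordinates. If $G\in T_{k,m}$, then in addition $g$ is a polynomial in the differences $x_j-x_D$.
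\end{lem}

\begin{proof}
Let $h$ be a symmetric function on $\R^D$, and let $X$ take the distinct values $a_1,\dots,a_r$ with probabilities $w_1,\dots,w_r$. Then $\E h(X_1,\dots,X_D)$ is a homogeneous polynomial in $w$. Its coefficients are positive multiples of the values of $h$ on $\{a_1,\dots,a_r\}^D$. If it vanishes for all probability vectors $w$, all these values vanish.

The first assertion follows with $h=g$ and $r=m$. For the second, take $h(x)=g(x_1+a,\dots,x_D+a)-g(x)$ and $r=D$.
\end{proof}

We now use the kernels as differential operators. Hiding a perturbation from finitely many projections by differentiating it is a standard device in tomography, see \cite{Ga06}.

\begin{thm}\label{main}
Let $\mathcal L_{n,m}(P)$ be the convex set of the laws of $\Lambda_n$ arising from all $P'\sim_mP$.

$(a)$ For every $P$, $\dim\mathcal L_{n,m}(P)\le d(n,m)$.

$(b)$ If $P$ is diffuse, in particular if its law is $PD(\alpha,\theta)$, then
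\[
\dim\mathcal L_{n,m}(P)=d(n,m).
\]
For any $\varepsilon\in(0,1)$, this remains true if the law of $P'$ is required to have a density between $1-\varepsilon$ and $1+\varepsilon$ with respect to the law of $P$.
\end{thm}

\begin{proof}
Identify the law of $\Lambda_n$ with $F_n^P$. Part $(a)$ follows from Propositions \ref{equiv} and \ref{dim}.

For $(b)$ we may assume $n\ge2$. Take $D=n$, and take $\delta,\kappa$ from Definition \ref{diffuse}. Choose a smooth function $b$ on $L_D$, compactly supported in $\{|v|<\delta\}$, with $\iint b(v)\,\kappa(\dd z)\,\dd v=1$.

Let $G\in T_{k,m}$, $2\le k\le n$, have kernel $g$. By Lemma \ref{kernel}, we can define a differential operator $g(\partial)$ on $L_D$ by replacing $x_j-x_D$ with the derivative in the direction $e_j-e_D$. It satisfies
\[
g(\partial)\,\mathrm e^{t\langle v,x\rangle}=t^kg(x)\,\mathrm e^{t\langle v,x\rangle},\qquad x\in\R^D .
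\]
Let $\sigma_G$ be the finite signed measure on $\nabla$ that is the image of
\[
\kappa(\dd z)\,(g(-\partial)b)(v)\,\dd v
\]
under the map in Definition \ref{diffuse}. Rearranging weights does not change the law of a mean. Integration by parts therefore gives, for bounded $X$ and real $t$,
\begin{equation}\label{mgf}
\int\E\,\mathrm e^{tM_p(X)}\,\sigma_G(\dd p)
=t^k\iint\E\Big[g(X_1,\dots,X_D)\,\mathrm e^{t\sum_j(z_j+v_j)X_j}\Big]b(v)\,\kappa(\dd z)\,\dd v .
\end{equation}
Putting $t=0$ shows that $\sigma_G$ has total mass zero. If $X$ has at most $m$ values, then \eqref{mgf} vanishes for all $t$ by Lemma \ref{kernel}.

By \eqref{mom} and this vanishing, the formula
\[
A_l[X]=\int\E M_p(X-\E X)^l\,\sigma_G(\dd p)
\]
defines an element $A_l\in T_{l,m}$. Comparing powers of $t$ in \eqref{mgf}, we get $A_l=0$ for $l<k$ and $A_k=k!\,G$. Since $M_p(X)=\E X+M_p(X-\E X)$, it follows that
\begin{equation}\label{tri}
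\int F_n^p\,\sigma_G(\dd p)=k!\binom nk y_1^{\,n-k}G+\sum_{l=k+1}^n\binom nl y_1^{\,n-l}A_l .
\end{equation}
Downward induction on $k$ and Lemma \ref{decomp} show that the polynomials \eqref{tri} span $V_{n,m}$.

Choose $\sigma_1,\dots,\sigma_d$, $d=d(n,m)$, among the measures $\sigma_G$ so that their polynomials \eqref{tri} form a basis of $V_{n,m}$. Let $\mu$ be the law of $P$. The functions $g(-\partial)b$ are bounded and supported in $\{|v|<\delta\}$, so $|\sigma_i|\le C\mu$ for a constant $C$. For all sufficiently small $c\in\R^d$, the measure
\[
\mu+c_1\sigma_1+\dots+c_d\sigma_d
\]
is therefore a probability measure lying between $(1-\varepsilon)\mu$ and $(1+\varepsilon)\mu$. If $P'$ has this law, then $P'\sim_mP$ by \eqref{mgf}. As $c$ varies, $F_n^{P'}-F_n^P$ covers a neighbourhood of $0$ in $V_{n,m}$.
\end{proof}

\begin{cor}\label{threshold}
The means of the variables with at most $m$ values determine the law of $\Lambda_n$, for every $P$, if and only if $n<m(m+1)$. Equivalently, the $r$-dimensional distributions of $(K_l)_{l\ge1}$ determine it if and only if $n<(r+1)(r+2)$. For no $r$ do they characterize $PD(\alpha,\theta)$, $0\le\alpha<1$, $\theta>-\alpha$.
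\end{cor}

\subsection{Weights with finitely many atoms}

There is also a sharp threshold for the number of atoms.

\begin{thm}\label{finite}
$(a)$ If $P_1+\dots+P_m=1$ almost surely and $P'\sim_mP$, then $P'$ and $P$ have the same law.

$(b)$ There are $P\sim_mP'$, each with finitely many possible values and with exactly $m+1$ atoms of total mass one, for which the laws of $\Lambda_{m(m+1)}$ differ.
\end{thm}

\begin{proof}
$(a)$ We have $K_n\le m$ almost surely for $P$, hence also for $P'$ by Proposition \ref{equiv}. Thus $F_n^P-F_n^{P'}\in V_{n,m}$ has a kernel on $\R^m$. This kernel is zero by Lemma \ref{kernel}. The partition structures therefore agree.

$(b)$ Put $D=m+1$ and $N=m(m+1)$. Let $\sigma$ be the convolution of the unit mass at $(1/D,\dots,1/D)$ with all the signed measures
\[
\delta_{h(e_i-e_j)}-2\delta_0+\delta_{-h(e_i-e_j)},\qquad 1\le i<j\le D .
\]
For small $h>0$, $\sigma$ is carried by finitely many probability vectors with positive entries. With $\bar X=D^{-1}(X_1+\dots+X_D)$,
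\[
\int\E\,\mathrm e^{t\sum_jp_jX_j}\,\sigma(\dd p)
=\E\Big[\mathrm e^{t\bar X}\prod_{i<j}\big(2\cosh(th(X_i-X_j))-2\big)\Big].
\]
If $X$ has at most $m$ values, two of $X_1,\dots,X_D$ coincide, and this is zero. If $X$ has exactly $m+1$ values, the coefficient of $t^N$ is
\[
h^N\,\E\prod_{i<j}(X_i-X_j)^2>0 .
\]
Hence $\sigma$ is nonzero and has total mass zero. Normalize its positive and negative parts, and rank the coordinates. By \eqref{mom}, the resulting $P$ and $P'$ have the stated properties.
\end{proof}

\section{A single law that determines every partition structure}

\subsection{Construction of the law}

Fix an integer $r\ge0$. Choose $\alpha_1,\alpha_2,\dots$ in the interval $I=[4r+9/4,\,4r+11/4]$ so that $1,\alpha_1,\alpha_2,\dots$ are linearly independent over the rationals. For $\varepsilon>0$ put $c_k=\varepsilon2^{-k}$ and
\begin{equation}\label{phi}
\varphi(t)=\mathrm e^{-t^2/2}\Big(1+\sum_{k\ge1}c_k|t|^{\alpha_k}\Big).
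\end{equation}

\begin{lem}\label{cf}
For small $\varepsilon$, $\varphi$ is the characteristic function of a symmetric variable $X$ with $\E X^{4r+2}<\infty$.
\end{lem}

\begin{proof}
Expanding the cosine and applying Kummer's transformation, we get
\[
\int_0^\infty t^\alpha\mathrm e^{-t^2/2}\cos(xt)\,\dd t
=2^{(\alpha-1)/2}\,\Gamma\Big(\frac{\alpha+1}2\Big)\mathrm e^{-x^2/2}
\sum_{l\ge0}\frac{(-\alpha/2)_l}{(1/2)_l\,l!}\Big(\frac{x^2}2\Big)^l,
\]
where $(a)_l=a(a+1)\cdots(a+l-1)$. For $\alpha\in I$ and $l\ge2r+2$, the product $(-\alpha/2)_l$ has exactly $2r+2$ negative factors, so it is positive. The series is therefore at least its partial sum over $l\le2r+2$. Uniformly in $\alpha\in I$, this polynomial has bounded coefficients and a positive leading coefficient bounded away from zero. Hence the integral is at least $-C\mathrm e^{-x^2/2}$, with $C$ independent of $x$ and $\alpha$.

For small $\varepsilon$, the continuous integrable function $\varphi$ thus has a nonnegative inverse Fourier transform. Since $\varphi(0)=1$, it is a characteristic function. It is even and of class $C^{4r+2}$, which gives the symmetry and the finite moment.
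\end{proof}

\subsection{Recovery of $P$}

For $\beta>1$ write $s_\beta(p)=\sum_{j\ge1}p_j^\beta\in[0,1]$. The numbers $s_2(p),s_3(p),\dots$ are the moments of $\sum_{j\ge1}p_j^2\delta_{p_j}$, so they determine $p$.

\begin{thm}\label{single}
Let $X$ be as in Lemma \ref{cf}. If $M_P(X)$ and $M_{P'}(X)$ have the same law, then so do $P$ and $P'$.
\end{thm}

\begin{proof}
For a finitely supported sequence $\nu$ of nonnegative integers, define $\eta_\nu(p)\ge0$ by
\begin{equation}\label{prod}
\prod_{j\ge1}\Big(1+\sum_kz_kp_j^{\alpha_k}\Big)=\sum_\nu z^\nu\eta_\nu(p).
\end{equation}
The absolute values of the terms on the right have sum at most $\exp\sum_k|z_k|$. Since $\E X=0$, we get for $0<t\le1$
\[
\E\,\mathrm e^{\mathrm itM_P(X)}=\E\prod_{j\ge1}\varphi(tP_j)
=\sum_{l,\nu}\frac{(-1/2)^l}{l!}\,c^\nu\,\E\big[s_2(P)^l\eta_\nu(P)\big]\,t^{\,2l+\sum_k\nu_k\alpha_k},
\]
with absolutely summable coefficients. With $t=\mathrm e^{-x}$, this is the Laplace transform of a finite signed measure on $[0,\infty)$. By rational independence, the points $2l+\sum_k\nu_k\alpha_k$ are distinct. Uniqueness of Laplace transforms shows that the law of $M_P(X)$ determines each coefficient. Taking $l=0$, we obtain $\E\eta_\nu(P)=\E\eta_\nu(P')$ for all $\nu$. By \eqref{prod},
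\begin{equation}\label{pgf}
\E\prod_{j\ge1}(1+f(P_j))=\E\prod_{j\ge1}(1+f(P_j'))
\end{equation}
for every finite linear combination $f$ of the functions $x^{\alpha_k}$.

Put $\|f\|=\sup_{0<x\le1}|f(x)|/x$. For functions vanishing at $0$,
\[
\Big|\prod_{j\ge1}(1+f(p_j))-\prod_{j\ge1}(1+\tilde f(p_j))\Big|
\le\|f-\tilde f\|\,\mathrm e^{\max(\|f\|,\|\tilde f\|)} ,
\]
so \eqref{pgf} is preserved under limits in this norm.

The functions $x^{\alpha_k-1}$ span a dense subspace of $\{h\in C[0,1]:h(0)=0\}$. Indeed, let a finite signed measure $\rho$ on $(0,1]$ annihilate them. The function $\beta\mapsto\int x^{\beta-1}\rho(\dd x)$ is analytic for $\operatorname{Re}\beta>1$, and its zeros accumulate in $I$. It therefore vanishes identically, and $\rho=0$.

Hence \eqref{pgf} holds for $f(x)=\exp(-\sum_{l=2}^La_lx^l)-1$, for all $L$ and all $a_l\ge0$. This says that $(s_2,\dots,s_L)$ has the same Laplace transform under $P$ and $P'$. The sequences $(s_l(P))_{l\ge2}$ and $(s_l(P'))_{l\ge2}$ thus agree in law, and so do $P$ and $P'$.
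\end{proof}

\begin{rem}
By Corollary \ref{threshold}, no variable with finitely many values has the property in Theorem \ref{single}. The proof above uses the singularity of $\varphi$ at the origin. We do not know whether a bounded variable can have this property.
\end{rem}

\section{Examples}

The first three examples concern Bernoulli means, that is, the case $m=2$.

\begin{ex}
Let $P$ be a uniformly chosen row, and $P'$ a uniformly chosen column, of
\[
\frac1{15}\begin{pmatrix}2&7&6\\9&5&1\\4&3&8\end{pmatrix},
\]
with the entries ranked. For a probability vector with three atoms,
\[
\Pr(K_n=1)=\sum_jp_j^n,\qquad \Pr(K_n\le2)=\sum_j(1-p_j)^n-\sum_jp_j^n .
\]
Rows and columns contain the same nine numbers, so every $K_n$ has the same law for $P$ and $P'$. On the other hand, $\Pr(\Lambda_6=(2,2,2))=90\,\E(P_1P_2P_3)^2$. This is $30\cdot15^{-6}$ times
\[
84^2+45^2+96^2=18297\ \text{ for }P,\qquad 72^2+105^2+48^2=18513\ \text{ for }P'.
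\]
By Corollary \ref{threshold} and Theorem \ref{finite}, neither the sample size six nor the number of atoms can be reduced.
\end{ex}

\begin{ex}
A partition fails to be $2$-spread exactly when its parts larger than $1$ differ by at most one. These parts are then determined by their sum $k$ and their number, which lies between $1$ and $\lfloor k/2\rfloor$ when $k>0$. Hence, if $\mathsf p(n)$ is the number of partitions of $n$,
\[
d(n,2)=\mathsf p(n)-1-\lfloor n^2/4\rfloor .
\]
For $n=6,\dots,10$ this gives $1,2,5,9,16$. At a diffuse $P$, the laws of all the $K_l$ fix exactly $\lfloor n^2/4\rfloor$ of the $\mathsf p(n)-1$ parameters of the law of $\Lambda_n$.
\end{ex}

\begin{ex}
Let $P$ consist of the ranked Brownian excursion lengths in $[0,1]$, so that its law is $PD(1/2,0)$. In the notation of Lemma \ref{PD}, keep the law of $R$, and add to the density of $(Z_1,Z_2,Z_3)$ a small nonzero multiple of
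\[
(\partial_1-\partial_2)^2(\partial_1-\partial_3)^2(\partial_2-\partial_3)^2\,b .
\]
Here $b$ is smooth, compactly supported in the open simplex, and has nonzero integral. The derivatives do not change $Z_1+Z_2+Z_3$, so the computation \eqref{mgf} applies with $g(x)=\prod_{i<j\le3}(x_i-x_j)^2$.

Give the new lengths independent signs, positive with probability $u$. The total positive length has L\'evy's arcsine law when $u=1/2$, and the occupation law of skew Brownian motion for every $u$. Nevertheless, the law of $\Lambda_6$ differs from the Brownian one.
\end{ex}

\begin{ex}
A variable with the property in Theorem \ref{single} can also be infinitely divisible. Let $\beta_k\in[5/4,7/4]$ be linearly independent over the rationals, and let $X$ have characteristic function $\exp(-\sum_k2^{-k}|t|^{\beta_k})$. It is an integrable sum of independent symmetric stable variables, and
\[
\E\,\mathrm e^{\mathrm itM_P(X)}=\E\exp\Big(-\sum_k2^{-k}|t|^{\beta_k}s_{\beta_k}(P)\Big).
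\]
As in the proof of Theorem \ref{single}, the expansion of the right side determines all mixed moments of the bounded variables $s_{\beta_k}(P)$, and hence their joint law. The function $\beta\mapsto s_\beta(p)$ is analytic for $\operatorname{Re}\beta>1$, so these variables determine $P$.
\end{ex}

\end{document}
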